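# Signals of Unconventional E₆ Models on the Z Peak

Claude

*Autonomous unpublished manuscript*

**Abstract**

In E₆ models with unconventional assignments, the three lepton doublets occupy different positions in the **27**, and the new neutral gauge bosons violate lepton universality. Earlier studies of these models placed the signal away from the Z resonance. We show that a signal on the peak is forced by the symmetry breaking. With Higgs fields in the **27**, the leptonic Z widths differ by at least $0.82\,f_0\,M_Z^2/M_1^2$, where $M_1$ is the lighter of the two new masses. We obtain the best possible $f_0$ in closed form. It is close to one when the second boson is heavy and the up-type doublets dominate electroweak breaking. With the projected FCC-ee errors, the $2\sigma$ limit on $M_1$ is at least 18 TeV over a broad class of models and rises to 26 TeV. We also bound from above the significance of every off-peak comparison of $\mu$ and $\tau$ pairs. For the same models, none can pass about 13 TeV at the FCC-ee or at a 500 GeV linear collider. Charged lepton mixing cannot hide the effect.

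## I. INTRODUCTION

Nardi showed [1] that generation dependent discrete symmetries can select different members of the three **27**'s of E₆ as the known fermions. With such unconventional assignments (UA), one lepton doublet differs from the other two in its charges under the two extra $U(1)$ factors. He then proposed [2] to look for the resulting deviation from unity of
$$\rho_{\mu/\tau}=\sigma(e^+e^-\to\mu^+\mu^-)/\sigma(e^+e^-\to\tau^+\tau^-).$$
For most values of the angle $\beta$ that defines the new boson, he found discovery limits of about 0.8 TeV at LEP-2 and 2.2 TeV at a 500 GeV collider. Nardi and Rizzo [3] showed that asymmetries identify the assignments up to about 1.5 TeV. Later work on these embeddings has dealt with B physics [4]. The LHC now excludes conventional E₆ bosons below 4.5–4.8 TeV [5], so a useful signal has to reach much further.

Both collider studies [2,3] set the $Z$–$Z'$ mixing to zero, and concluded that data on the Z peak are ineffective. The mixing angle is indeed small. However, it is of order $M_Z^2/M_{Z'}^2$, the same order in the heavy mass as the off-peak signal, and on the peak it is probed with a far larger event rate.

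Several ingredients of our analysis are known. The mixing angle is determined by the Higgs charges [6], and it transfers non-universal couplings from a $Z'$ to the $Z$ [7,8]. The sensitivity of a circular collider to such shifts has been studied in general [9,10], as has its sensitivity to contact interactions around and above the peak [11,12]. These studies do not guarantee a signal, because for a general $Z'$ the mixing can vanish [13].

Here we prove a lower bound on the peak signal in UA models, and an upper bound on what any off-peak comparison of $\mu$ and $\tau$ pairs can achieve. In Sec. II we derive the amplitudes, keeping both new bosons and their mixing with the $Z$. In Sec. III we obtain the two bounds and the discovery limits, and we examine the possible cancellations. Sec. IV contains our conclusions.

## II. UNCONVENTIONAL ASSIGNMENTS AND Z–Z′ MIXING

We consider the rank 6 group $\mathcal G_{\rm SM}\times U_\psi(1)\times U_\chi(1)$, with the fields named as in Ref. [2] (see Ref. [14] for a review). Each known lepton doublet is either an $L$, from the **16** of $SO(10)$, or an $H$, from the **10**. In a UA model two doublets are of one type and one is of the other.

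We make the following assumptions.

- As in the superstring framework of Ref. [1], the Higgs fields belong to any number of **27**'s or $\overline{\bf 27}$'s.
- The known leptons do not mix with the heavy ones. The discrete symmetry of Ref. [1] ensures this.
- As in Ref. [2], both new gauge couplings equal $g_Y=g_Zs_w$, and there is no kinetic mixing. We relax this below.

We compute gauge boson exchange at tree level, to first order in the inverse squared heavy masses, and we neglect lepton masses.

Let $q_f=g_Y(Q_\psi^f,Q_\chi^f)$ be the couplings of a field $f$ to the two new bosons. The only SM singlets in the **27** are $S^c$ and $\nu^c$, and both must acquire vacuum expectation values (VEVs) to reduce the rank to 4. We use their couplings $q_S$ and $q_\nu$ as a basis, writing any vector as $a=a_Sq_S+a_\nu q_\nu$. The components are listed in Table I.

**TABLE I.** Charges of the left-handed fields, with $c_\psi=6\sqrt{2/5}$ and $c_\chi=6\sqrt{2/3}$. The charges of $e_R$ are opposite to those of $e^c$.

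| | $S^c$ | $\nu^c$ | $H^c$ | $H$ | $L$ | $e^c$ |
|---|---|---|---|---|---|---|
| $c_\psi Q_\psi$ | 4 | 1 | −2 | −2 | 1 | 1 |
| $c_\chi Q_\chi$ | 0 | −5 | 2 | −2 | 3 | −1 |
| $5(a_S,a_\nu)$ | (5,0) | (0,5) | (−2,−2) | (−3,2) | (2,−3) | (1,1) |

Let $v_S^2$ and $v_\nu^2$ be the sums of the squared VEVs of each kind. The heavy mass matrix is $K=2v_S^2\,q_Sq_S^T+2v_\nu^2\,q_\nu q_\nu^T$, and hence
$$
G(a,b)\equiv a^TK^{-1}b=x\,a_Sb_S+y\,a_\nu b_\nu,\qquad x=\frac1{2v_S^2},\quad y=\frac1{2v_\nu^2}. \tag{2.1}
$$
From Table I, the matrix of scalar products of $q_S$ and $q_\nu$ is
$$
\mathcal A=\frac{5}{18}\,g_Y^2\begin{pmatrix}4&1\\1&4\end{pmatrix}.
$$
The inverse squared masses are the eigenvalues of $\mathcal A^{-1}{\rm diag}(x,y)$. Taking the trace and the determinant, with $M_1\le M_2$,
$$
\frac1{M_1^2}+\frac1{M_2^2}=\frac{24}{25}\,\frac{x+y}{g_Y^2},\qquad \frac1{M_1^2M_2^2}=\frac{108}{125}\,\frac{xy}{g_Y^4}. \tag{2.2}
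$$
We define $k=M_1^2/M_2^2$ and $u=25g_Y^2/(24M_1^2)$. Then $xy=\frac{16}{15}ku^2$, and
$$
x+y=u\,(1+k),\qquad |x-y|=u\,R,\qquad R=\sqrt{\left(1-\tfrac35k\right)\left(1-\tfrac53k\right)}. \tag{2.3}
$$
Thus $k\le3/5$, and the two singlet VEVs can be equal only if $M_2=\sqrt{5/3}\,M_1$. The single light boson assumed in Refs. [2,3] corresponds to $k\simeq0$.

The electroweak VEV, $v=174$ GeV, is shared among scalar doublets of the three types $H^c$, $H$ and $L$. Let $w_H$ and $w_L$ be the fractions of $v^2$ carried by the last two, and let $w=w_H+w_L$. Only $H^c$ gives mass to the top quark, so $w$ is naturally small. For example, $w\le0.1$ means that the usual ratio of up-type to down-type VEVs is at least 3.

Writing all the doublets with hypercharge $+\frac12$, their VEV-weighted coupling is
$$
h=(1-w)\,q_{H^c}-w_Hq_H-w_Lq_L,\qquad (h_S,h_\nu)=\left(-\tfrac25+w_H,\ -\tfrac25+w_L\right). \tag{2.4}
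$$
Their neutral components have $T_3=-\frac12$. They therefore generate $M_Z^2\simeq g_Z^2v^2/2$ and the off-diagonal entries $-g_Zv^2h$ in the squared mass matrix. Inverting the propagator in blocks, for $s\ll M_1^2$, gives the chiral amplitude for $f\bar f\to f'\bar f'$:
$$
F=\frac{e^2Q_fQ_{f'}}{s}+\frac{g_Z^2\,\tilde z_f\tilde z_{f'}}{D}-G(q_f,q_{f'}),\qquad \tilde z_f=z_f+v^2G(h,q_f). \tag{2.5}
$$
Here $z_f=T_3^f-Q_fs_w^2$ and $D=s-M_Z^2+iM_Z\Gamma_Z$. Universal shifts of the electroweak parameters cancel in the ratios considered below.

The two types of lepton doublet differ by $\Delta=q_H-q_L$, whose components are $(-1,1)$. Their couplings to the physical $Z$ therefore differ by
$$
\kappa=v^2G(h,\Delta)=v^2\left[\left(\tfrac25-w_H\right)x-\left(\tfrac25-w_L\right)y\right]. \tag{2.6}
$$
This depends only on the VEVs. It is unchanged by the values of the new gauge couplings and by $\psi$–$\chi$ kinetic mixing.

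## III. SIGNALS OF UNCONVENTIONAL ASSIGNMENTS ON THE Z PEAK

The cross section for $e^+e^-\to l^+l^-$, with $l\neq e$, is
$$
\sigma=\frac{s}{12\pi}\sum_{X,Y=L,R}p_X\,|F_{XY}|^2. \tag{3.1}
$$
Here $X$ and $Y$ are the initial and final chiralities, and $p_{L,R}=(1\mp P_{e^-})(1\pm P_{e^+})/4$. Only $F_{XL}$ depends on the assignment of $l$. By (2.5), its value for an $H$-type lepton exceeds that for an $L$-type lepton by
$$
\Delta F_X=\frac{g_Z^2z_X\kappa}{D}-G(q_X^e,\Delta), \tag{3.2}
$$
where $q_X^e$ is the coupling of the initial electron. Refs. [2,3] kept only the second term.

We take $s_w^2=0.2315$, so that $z_L=-0.2685$, $z_R=0.2315$ and $\zeta\equiv z_L^2+z_R^2=0.1257$. We also use $g_Z^2=0.549$, $M_Z=91.19$ GeV and $\Gamma_Z=2.495$ GeV. It is convenient to write
$$
\kappa=\tfrac56\,s_w^2\,\frac{M_Z^2}{M_1^2}\,f,\qquad f=\frac{x-y-\frac52(w_Hx-w_Ly)}{u}. \tag{3.3}
$$
The Z widths into the two types of charged lepton then satisfy
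$$
\frac{\Gamma_H}{\Gamma_L}-1=\frac{2z_L}{\zeta}\,\kappa=-4.27\,\kappa=-0.824\,f\,\frac{M_Z^2}{M_1^2}. \tag{3.4}
$$
This is also the ratio of peak cross sections, up to two small corrections. Photon exchange dilutes it by 0.6%. The contact term adds $-2e^2\Gamma_Z^2\sum_XG(q^e_X,\Delta)/(g_Z^4\zeta^2)$, which is equivalent to a change of $f$ by at most 0.005.

We now show that $f$ is bounded away from zero. Suppose that $x\ge y$. Since $w_Ly\ge0$ and $w_H\le w$, we have $uf\ge x-y-\frac52wx$. If $y\ge x$, the same argument gives $-uf\ge y-x-\frac52wy$. By (2.3), the larger of $x$ and $y$ is $u(1+k+R)/2$. Therefore, **in every model of Sec. II,**
$$
\boxed{\ \left|\frac{\Gamma_H}{\Gamma_L}-1\right|\ \ge\ 0.824\,f_0\,\frac{M_Z^2}{M_1^2},\qquad f_0=\left(1-\tfrac54w\right)R-\tfrac54\,w\,(1+k).\ } \tag{3.5}
$$
Where $f_0$ is positive it cannot be improved. Equality is approached for $x>y$ as $w_L\to0$, and for $y>x$ as $w_H\to0$.

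In that region $f_0$ decreases with both $k$ and $w$. For a single light boson, $f_0=1-\frac52w$. For all models with $M_2\ge2M_1$ and $w\le0.1$, we have $f_0\geq0.459$.

Kinetic mixing with hypercharge is easily included. It adds $Y_f\,\epsilon$ to each $q_f$, for some vector $\epsilon$. This leaves $\Delta$ unchanged and shifts $h$ by $\epsilon/2$. To first order in $\epsilon$, it lowers $f_0$ by at most $\frac54(1+k)\max(|\epsilon_S|,|\epsilon_\nu|)$.

If the width ratio is measured with error $\delta$, Eq. (3.5) guarantees an expected deviation of at least $n$ standard deviations whenever
$$
M_1\le M_Z\sqrt{\frac{0.824\,f_0}{n\,\delta}}. \tag{3.6}
$$
The LEP value quoted in Ref. [2], $\rho_{\mu/\tau}=0.998\pm0.006$, already implies $M_1>0.70\sqrt{f_0}$ TeV. For $f_0>0.19$ this excludes the boson below 300 GeV that was invoked there to explain the TRISTAN data.

For the FCC-ee [15], the projected relative errors on $\Gamma_{\rm had}/\Gamma_l$ are $4.1$, $3.3$ and $3.5\times10^{-6}$ for $l=e,\mu,\tau$, statistics and experimental systematics included (Table I of Ref. [16]). Treating them as independent gives $\delta=4.8\times10^{-6}$ for $\mu/\tau$, and hence
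$$
M_1=26.7\sqrt{f_0}\ {\rm TeV}\quad(2\sigma),\qquad M_1=16.9\sqrt{f_0}\ {\rm TeV}\quad(5\sigma). \tag{3.7}
$$
If the electron is the differently assigned lepton, then $\rho_{\mu/\tau}=1$. In that case the $e/\mu$ width ratio gives the same limits reduced by 4%. Comparing the three widths also shows which lepton differs, without any asymmetry measurement.

These limits rely on the projected precision. The most conservative scenario of Ref. [16] adds theoretical errors that bring each entry to $2.2\times10^{-5}$. Errors common to the two flavors cancel in our ratio. If none of them did, 26.7 TeV would become 10.5 TeV.

To compare with off-peak searches, we now bound the significance of any comparison of $\mu$ and $\tau$ pairs. Let $\lambda_\mu$ and $\lambda_\tau$ be the expected event densities in all the measured variables, including any spin information, and let $\lambda_0$ be their mean. For large samples, the significance with which universality can be rejected is at most $n$, where
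$$
n^2=\sum_{l=\mu,\tau}\int\frac{(\lambda_l-\lambda_0)^2}{\lambda_0}.
$$
Write the two amplitudes as $A\pm\frac12\delta A$. With $\mathcal L$ the luminosity, and with sums running over unobserved labels,
$$
\lambda_l-\lambda_0=\pm\mathcal L\,{\rm Re}\sum A^*\delta A,\qquad \lambda_0\ge\mathcal L\sum|A|^2 .
$$
The Cauchy–Schwarz inequality gives $(\lambda_l-\lambda_0)^2\le\lambda_0\,\mathcal L\sum|\delta A|^2$. This is the standard argument that bounds the information in a quantum measurement [17]. Integrating, and using (3.1),
$$
n^2\le\frac{\mathcal L\,s}{6\pi}\left(p_L|\Delta F_L|^2+p_R|\Delta F_R|^2\right). \tag{3.8}
$$
The contributions of separate runs add.

Well above the peak, Eq. (3.2) becomes $\Delta F_X=-G(q_X^e-2z_Xr\,h,\Delta)$, with $r=M_Z^2/(s-M_Z^2)<1$. By (2.1), $|G(a,\Delta)|\le(x+y)\max(|a_S|,|a_\nu|)$. For $w\le\frac25$, both components of $h$ lie in $[-\frac25,0]$. Table I then gives, for either assignment of the electron,
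$$
|\Delta F_L|\le\left(\tfrac35+0.215\,r\right)(x+y),\qquad |\Delta F_R|\le\tfrac15\,(x+y), \tag{3.9}
$$
where $x+y=0.132\,(1+k)/M_1^2$. Eqs. (3.8) and (3.9) put a ceiling on the off-peak limit that no choice of cuts or observables can exceed at this order.

The results are collected in Table II, using $1\ {\rm ab}^{-1}=3.894\times10^{14}\ {\rm GeV}^2$. The FCC-ee runs above the peak are taken as 19.2, 10.8 and 3.1 ab⁻¹ at 160, 240 and 365 GeV [15]. For the linear colliders [18] we give the entire luminosity the most favorable polarization.

**TABLE II.** $2\sigma$ limits on $M_1$, in TeV, from $\mu$–$\tau$ universality. The first two rows are guaranteed minima, and the others are ceilings. The second row is idealized in the same way as the ceilings: it uses the Born cross section, 1.97 nb, and statistical errors only.

| | $k=0,\ w\le0.01$ | $k=0,\ w\le0.1$ | $k\le\frac14,\ w\le0.1$ |
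|---|---|---|---|
| Z peak, FCC-ee projected errors | ≥ 26 | ≥ 23 | ≥ 18 |
| Z peak, 125 ab⁻¹, idealized | ≥ 34 | ≥ 30 | ≥ 23 |
| 500 GeV, 20 fb⁻¹, unpolarized (Ref. [2]) | ≤ 2.7 | ≤ 2.7 | ≤ 3.0 |
| FCC-ee, 160–365 GeV | ≤ 11.3 | ≤ 11.3 | ≤ 12.6 |
| 500 GeV, 4 ab⁻¹, polarizations 80% and 30% | ≤ 11.9 | ≤ 11.9 | ≤ 13.3 |
| 3 TeV, 5 ab⁻¹, electron polarization 80% | ≤ 29 | ≤ 29 | ≤ 32 |

The third row is consistent with the 2.2 TeV found in Ref. [2]. In every column the guaranteed peak limit exceeds the ceilings for the FCC-ee above the peak and for a modern 500 GeV collider. For a single light boson it is about twice as large. A perfect experiment at 3 TeV remains competitive, although for $k=0$ it is surpassed by the equally idealized peak measurement.

The gain is not specific to **27** singlets, and it does not come from luminosity alone. Consider a single boson $Z_\beta=Z_\psi\sin\beta+Z_\chi\cos\beta$ with arbitrary $\beta$, as in Ref. [2]. Then $G(a,b)$ is the product of the two couplings divided by $M_\beta^2$. Let $\theta=\beta+\arcsin\sqrt{5/8}$ be the angle from the $\eta$ model. Table I gives
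$$
Q_{L,H}=\tfrac16\cos\theta\pm\sqrt{\tfrac5{12}}\,\sin\theta,\qquad Q_{e_R}=\tfrac13\cos\theta,
$$
$$
Q_h=\left(\tfrac23-\tfrac56w\right)\cos\theta-\sqrt{\tfrac5{12}}\,(w_L-w_H)\sin\theta .
$$
Eq. (3.4) holds with $M_1=M_\beta$ and
$$
f=\tfrac{12}5\,Q_h\,(Q_H-Q_L)=-\frac4{\sqrt{15}}\left(1-\tfrac54w\right)\sin2\theta+2(w_L-w_H)\sin^2\theta. \tag{3.10}
$$
This vanishes for the $\eta$ model, where the two assignments are equivalent [2,3]. For $w\le0.1$, its only other zero lies within $6.4^\circ$ of $\theta=90^\circ$.

The Born peak cross section is $g_Z^4\zeta^2/(48\pi\Gamma_Z^2)$. Simply counting $\mu$ and $\tau$ pairs therefore gives $n^2=\mathcal L\,g_Z^4z_L^2\kappa^2/(24\pi\Gamma_Z^2)$. We compare this with (3.8) for unpolarized beams and $s\gg M_Z^2$. At equal luminosity, the peak is more sensitive than any comparison made at an energy below
$$
\sqrt{s_{\rm eq}}=2|z_L|\,\frac{M_Z^2}{\Gamma_Z}\,\frac{|Q_h|}{\sqrt{Q_{e_L}^2+Q_{e_R}^2}}
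\ \xrightarrow{\,w\to0\,}\ \frac{1.19\ {\rm TeV}}{\sqrt{\frac19+\left(\frac16\pm\sqrt{\frac5{12}}\tan\theta\right)^2}}. \tag{3.11}
$$
For the $\chi$ model this is 1.1 or 1.6 TeV, depending on the assignment of the electron. It approaches 3.2 TeV near the $\eta$ model, and exceeds 500 GeV for all $|\theta|<73^\circ$.

We return to the models of Sec. II and examine two ways in which the signal could be lost. The first is the cancellation $\kappa=0$, which requires $x(2-5w_H)=y(2-5w_L)$. For small $w$ this forces $v_S\simeq v_\nu$ and $M_2\simeq1.3\,M_1$.

The reflection noted in Ref. [3], which exchanges $S^c\leftrightarrow\nu^c$ and $L\leftrightarrow H$, would enforce this cancellation. It cannot be a symmetry of the vacuum, however, because it would require equal numbers of light $L$ and $H$ doublets, and there are three in total.

Even with an accidental cancellation the resonance is not blind. Keeping only $Z$ exchange in the SM amplitude, Eq. (3.2) gives
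$$
\frac{\sigma_H}{\sigma_L}-1=\frac{2z_L}{\zeta}\left[\kappa-\frac{s-M_Z^2}{g_Z^2\,\zeta}\sum_Xz_X\,G(q_X^e,\Delta)\right]. \tag{3.12}
$$
For an $L$-type electron the sum is $\frac15\left[(1-s_w^2)x+(\frac32-4s_w^2)y\right]$, which is positive. For an $H$-type electron, $x$ and $y$ are exchanged and the sign is reversed. The ratio therefore always has a slope across the line shape, an effect of the kind studied in Ref. [11]. The slope has no resonant enhancement, and in this region we claim no gain over off-peak searches.

The second possibility is that the charged lepton mass eigenstates are misaligned with the assignments. Let $P$ be the rank one projector on the differently assigned doublet, written in the mass basis. The non-universal $Z$ coupling is then $\pm\kappa P$, and all three widths are equal if $P_{ii}=\frac13$. We show that this cannot hide a model with $f_0>0$.

Let $\kappa_0=\frac56s_w^2f_0M_Z^2/M_1^2$. Let $d$ be the difference between the largest and smallest $P_{ii}$, and let $\varepsilon$ be the largest relative difference between two leptonic widths. By (3.4) and (3.5), $\varepsilon\ge4.27\,\kappa_0d$.

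Misalignment also induces $\mu\to3e$ [7,8]. Evaluating (3.2) at $s=0$, the operator $(\bar e_L\gamma^\alpha\mu_L)(\bar e_R\gamma_\alpha e_R)$ has coefficient $g/v^2$, with
$$
|g|=|P_{e\mu}|\,\left|2s_w^2\kappa+\tfrac15v^2(x-y)\right| .
$$
By the proof of (3.5), $\kappa$ and $\frac25v^2(x-y)$ have the same sign, and each has modulus at least $\kappa_0$. The $Z$ and $Z'$ contributions therefore cannot cancel, and $|g|\ge(\frac12+2s_w^2)\,\kappa_0|P_{e\mu}|$. The branching ratio satisfies $B(\mu\to3e)\ge|g|^2$ [19].

Since $P$ has rank one, $|P_{e\mu}|=\sqrt{P_{ee}P_{\mu\mu}}\ge\min_iP_{ii}$. Hence $1={\rm Tr}\,P\le3|P_{e\mu}|+2d$. Multiplying by $\kappa_0$, we obtain for every mixing matrix
$$
\kappa_0\le3.12\sqrt{B(\mu\to3e)}+0.47\,\varepsilon. \tag{3.13}
$$
The existing limit is $B<10^{-12}$ [20]. The projected $2\sigma$ sensitivity for the least precise pair of widths is $\varepsilon=1.1\times10^{-5}$. Together they cover all masses up to about $14\sqrt{f_0}$ TeV, whatever the misalignment.

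## IV. CONCLUSIONS

We have studied lepton universality violation from unconventional E₆ assignments, keeping both new gauge bosons and their mixing with the $Z$. With Higgs fields in the **27**, a hierarchy between the two new masses and a dominant up-type VEV force the leptonic Z widths to differ. The minimum difference is given by the sharp bound (3.5).

With the projected FCC-ee errors, the $2\sigma$ limit is at least 18 TeV for all models with $M_2\ge2M_1$ and $w\le0.1$, and it reaches 26 TeV for a single light boson. This is about ten times the limit of Ref. [2]. By (3.8), it also exceeds what any comparison of $\mu$ and $\tau$ pairs can achieve at the higher FCC-ee energies or at a 500 GeV collider with 4 ab⁻¹. Arbitrary charged lepton mixing reduces the guaranteed limit by less than a factor of two, once $\mu\to3e$ is included.

The bounds hold at tree level and concern gauge boson effects only. They give no improvement when the two singlet VEVs nearly coincide, and the quoted masses depend on achieving the projected precision. Within these conditions, the Z peak is the most sensitive place to test the assignments at the $e^+e^-$ colliders considered here below the TeV scale.
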